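\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
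\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\II}{{\rm II}}
\newcommand{\rd}{{\rm d}}
\newcommand{\wZ}{\widehat{Z}}
\newcommand{\wT}{\widehat{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\title[Minimal rational curves and non-flat G-structures]{Minimal rational curves and non-flat G-structures of subadjoint type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hwang and Li asserts that the varieties of minimal rational tangents (VMRT) on a uniruled projective manifold of dimension at least 5 define a locally flat G-structure whenever they are subadjoint varieties. We set out to simplify its proof and found that the statement is false. A smooth linear section of ${\rm Gr}(2,6)$ of codimension 2 is a counterexample that can be checked by hand. For every subadjoint variety, a quotient of the adjoint variety by $\C^{\times}$ gives an example which is 1-flat, but neither locally flat nor locally symmetric. We also give a short proof of what remains true: in dimension other than 6, such a VMRT structure is always 1-flat. In dimension at least 8, a theorem of Cahen and Schwachh\"ofer then lists its possible local models, and we identify the flat ones among them.
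\end{abstract}

\maketitle

\section{Introduction}\label{s.I}
The ground field is $\C$, and manifolds, maps, tensors and connections are holomorphic. The word `locally' refers to the Euclidean topology. The points of $\BP V$ are the lines through the origin of the vector space $V$, and $V^{\vee}$ is the dual of $V$. Given $Z \subset \BP V$, we write $\wZ \subset V$ for the cone over $Z$, $\Aut(\wZ) \subset {\rm GL}(V)$ for its stabilizer and $\aut(\wZ)$ for the Lie algebra of the stabilizer.

\medskip
We are concerned with G-structures that come from rational curves. Our terminology agrees with that of \cite{HL22}.

\begin{definition}\label{d.cone}
Let $Z \subset \BP V$ be a smooth projective variety and let $M$ be a manifold of dimension $\dim V$.
\begin{itemize}
\item[(i)] A {\em $Z$-isotrivial cone structure} on $M$ is a fiber subbundle $\sC \subset \BP TM$ whose fibers are projectively equivalent to $Z$. The frames $V \to T_xM$ carrying $Z$ to $\sC_x$ form a G-structure with group $\Aut(\wZ)$. An affine connection is {\em compatible} if its parallel transport preserves $\sC$.
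\item[(ii)] The structure is {\em locally flat} if $\sC$ is invariant under translations in suitable local coordinates. It is {\em 1-flat} if it locally has a torsion-free compatible connection, and {\em locally symmetric} if that connection can be chosen with parallel curvature.
\end{itemize}
\end{definition}

\begin{definition}\label{d.vmrt}
Let $X$ be a projective manifold and let $\sK$ be an irreducible component of the normalized space of rational curves on $X$, with evaluation morphism $\mu: {\rm Univ}_{\sK} \to X$. We call $\sK$ a {\em family of minimal rational curves} if $\mu^{-1}(x)$ is nonempty and projective for a general $x \in X$. The closure $\sC_x \subset \BP T_xX$ of the set of tangent directions of its members at $x$ is the {\em variety of minimal rational tangents} (VMRT). If $\sC_x$ is projectively equivalent to $Z$ for a general $x$, the resulting cone structure on a Zariski open subset of $X$ is a {\em $Z$-isotrivial VMRT structure}.
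\end{definition}

Mok \cite{Mk} showed that such a structure is locally flat when $Z$ is the VMRT of an irreducible Hermitian symmetric space. The main theorem of Hwang and Li in \cite{HL22} makes the same claim for subadjoint varieties, which are listed in Notation \ref{n.s}.

\begin{assertion}[Theorem 1.5 of \cite{HL22}]\label{a.HL}
If $Z \subset \BP V$ is a subadjoint variety other than the twisted cubic, then every $Z$-isotrivial VMRT structure is locally flat.
\end{assertion}

Our aim was to find a simpler proof of Assertion \ref{a.HL}. We do not give one, because {\em the assertion is false}. The quickest counterexample concerns the Segre product $\BP^1 \times \Q^1 \subset \BP^5$ of a line and a conic, which is case (ii-1) of Proposition 2.5 in \cite{HL22}.

\begin{theorem}\label{t.six}
There is a smooth linear section $X \subset {\rm Gr}(2,6)$ of codimension $2$ whose lines define a $(\BP^1 \times \Q^1)$-isotrivial VMRT structure that is not 1-flat, and hence not locally flat.
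\end{theorem}

This $X$ is a Fano manifold of Picard number 1. Our main result is that the failure is not special to dimension 6.

\begin{theorem}\label{t.main}
Let $Z \subset \BP V$ be the subadjoint variety of any simple Lie algebra $\fs$ not of type $A$ or $C$. There is a uniruled projective manifold with a 1-flat $Z$-isotrivial VMRT structure such that the germs of vector fields preserving it at a general point form a Lie algebra of dimension ${\rm rank}(\fs) -1 < \dim V$. In particular, this structure is neither locally flat nor locally symmetric.
\end{theorem}

This includes the twisted cubic, the case left open in \cite{HL22}. It also disproves Corollary 1.7 of \cite{HL22}:

\begin{corollary}\label{c.main}
In every even dimension $\geq 4$ there is a 1-flat irreducible G-structure which is given by varieties of minimal rational tangents and is not locally symmetric.
\end{corollary}

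To state what is true in place of Assertion \ref{a.HL}, we need two notions. When $Z$ is subadjoint, a $Z$-isotrivial cone structure locally determines a nondegenerate 2-form $\omega$ up to a functional factor (Definition \ref{d.adapted}). Also, each nonzero $a \in \fs$ gives a vector field on the adjoint variety $Y \subset \BP \fs$, whose local orbit spaces carry $Z$-isotrivial cone structures, the {\em reductions} $\sC^a$ (Definition \ref{d.reduction}).

\begin{theorem}\label{t.true}
Let $Z \subset \BP V$ be a subadjoint variety and let $\sC$ be a $Z$-isotrivial VMRT structure.
\begin{itemize}
\item[(1)] The structure $\sC$ is 1-flat if and only if $\rd \omega = \eta \wedge \omega$ for some 1-form $\eta$. This always holds when $\dim V \neq 6$.
\item[(2)] If $\sC$ is 1-flat and $\dim V \geq 6$, then near each point it is isomorphic to a reduction $\sC^a$. It is locally flat there if and only if $[a] \in Y$.
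\end{itemize}
\end{theorem}

Let us say what is owed to earlier work. The reductions are due to Cahen and Schwachh\"ofer \cite{CS}, who also computed the symmetries of their connections. The first sentence of Theorem \ref{t.true} (2) is an application of their classification. For $\dim V \neq 6$, Theorem \ref{t.true} (1) follows from the recent work of \v{C}ap and Neusser \cite{CN}; see also Theorem C of Liu \cite{Liu}. Our proof of it follows the scheme of Hwang and Li \cite{HL24}, and uses lines on $Z$ as \cite{FH} and \cite{HL24} do. We carry out its algebraic step by differentiating along $\wZ$, without decomposing any tensor space into irreducible modules.

The result closest to Theorem \ref{t.main} is in \cite{CN}. There, special symplectic connections are shown to give non-flat cone structures satisfying two local conditions necessary for a VMRT structure, the vanishing of the characteristic and cubic torsions. However, both \cite{CN} and \cite{Liu} quote Assertion \ref{a.HL} as a theorem. What we add is that some of these structures do come from minimal rational curves. The sixfold in Theorem \ref{t.six} is well known (\cite{PV}, \cite{Be}), and linear sections serve as examples for other varieties $Z$ in \cite{HL24} and \cite{Liu}. We know of no earlier observation that it contradicts Assertion \ref{a.HL}.

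We do not answer the following question.

\begin{question}
For which $a \in \fs$ is $\sC^a$ locally isomorphic to a VMRT structure?
\end{question}

The idea of the proof of Theorem \ref{t.main} is to perform a reduction globally. Put $m = \dim Z$. Then $\dim Y = 2m+3$, and the lines through a point of $Y$ are parametrized by $Z$. We divide $Y$ by the principal one-parameter subgroup $\C^{\times}$ and take the images of the lines. These will be minimal rational curves if {\em all} lines through a general point avoid the set $\Sigma$ of points that are not stable or have a nontrivial stabilizer. A count of roots gives $\dim \Sigma \leq m+1$. So the lines meeting $\Sigma$ sweep out a set of dimension at most $2m+2$, which is just small enough.

We also point out a step in \cite{HL22} that we cannot justify, using the notation and numbering of its arXiv version. Lemma 6.8 there lifts classes in $Q^k(\fg) = C^{k,2}(\fg)/\partial C^{k,1}(\fg)$ to cochains, by a splitting equivariant under the reductive group $L_0$. The proof of Theorem 7.9 then uses $f_{s+t} = \exp(sv_0) \cdot f_t$ as an equality between the lifted cochains. But $\exp(sv_0)$ is not in $L_0$ and need not preserve the splitting. So the equality is known only modulo $\partial C^{k,1}(\fg)$, which is not enough for the comparison of components in Lemmata 7.10--7.12. None of our proofs depends on this diagnosis or on a result proved in \cite{HL22}.

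Section \ref{s.adjoint} collects standard facts. Theorem \ref{t.six} is proved in Section \ref{s.six}. Section \ref{s.reduction} treats the reductions, and Theorem \ref{t.true} is proved in Section \ref{s.torsion}. Section \ref{s.quotient} contains the proof of Theorem \ref{t.main}; it uses Section \ref{s.torsion} only to see that the examples are 1-flat.

\section{Adjoint varieties and subadjoint varieties}\label{s.adjoint}
This section fixes the notation and states the known facts about these varieties that we use.

\begin{notation}\label{n.s}
Let $\fs$ be a simple Lie algebra of type $B_r$ ($r \geq 3$), $D_r$ ($r \geq 4$) or of exceptional type. Let $S$ be its adjoint group and let $\fs = \fs_{-2} \oplus \cdots \oplus \fs_2$ be the gradation by a long coroot. Put $V = \fs_1$, fix a generator $e$ of the line $\fs_2$, and define a symplectic form $\sigma$ on $V$ by $[x,y] = \sigma(x,y) e$. The {\em subadjoint variety} $Z \subset \BP V$ is the highest weight variety of the irreducible $\fs_0$-module $V$. Write
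$$ m = \dim Z, \qquad n = \dim V = 2m+2.$$
In type $G_2$, the variety $Z$ is the twisted cubic. For $\fs = \mathfrak{so}_{m+5}$, $m \geq 2$, it is the Segre product $\BP^1 \times \Q^{m-1}$ of a line and a smooth quadric. In types $F_4, E_6, E_7, E_8$ it is the minimal embedding of the Lagrangian Grassmannian ${\rm LG}(3,6)$, of ${\rm Gr}(3,6)$, of the spinor variety $D_6/P_6$ and of $E_7/P_7$, respectively.

For $0 \neq v \in \wZ$, let $\wT_v \subset V$ be the tangent space of $\wZ$ at $v$ and let $v^{\perp}$ be the kernel of $\sigma(v, \cdot)$. Let $\sB_v \subset \BP(\wT_v/\C v)$ be the set of directions of the lines on $Z$ through $[v]$.
\end{notation}

For the next two propositions, see Section 1.4.6 of \cite{Hw01}, \cite{LM03} and \cite{LM07}.

\begin{proposition}\label{p.Z}
In Notation \ref{n.s}, the following holds.
\begin{itemize}
\item[(1)] The Lie algebra $\fg := \aut(\wZ)$ is the image of $\fs_0$ and equals $\C\, {\rm Id}_V \oplus \fl$, where $\fl \subset \mathfrak{sp}(V,\sigma)$ is semisimple. The variety $Z$ is a Hermitian symmetric space of $\fl$, and $H^0(Z, \sO(1)) = V^{\vee}$.
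\item[(2)] The space $\wT_v$ is Lagrangian, and the values of the second fundamental form $\II: \Sym^2 \wT_v \to V/\wT_v$ span $v^{\perp}/\wT_v$.
\item[(3)] If $m \geq 3$, the secant variety of $\sB_v$ is a reduced cubic hypersurface. In particular, $\sB_v$ spans $\BP(\wT_v/\C v)$.
\end{itemize}
\end{proposition}

In (3), the variety $\sB_v$ is a Severi variety in the four exceptional cases (see Chapter IV of \cite{Za}). For $\BP^1 \times \Q^{m-1}$ it consists of a smooth quadric in a hyperplane and a point outside that hyperplane, so its secant variety is the union of the hyperplane and a quadric cone.

\begin{proposition}\label{p.Y}
The {\em adjoint variety} $Y \subset \BP \fs$, the orbit of $o = [\fs_{-2}]$, is the only closed $S$-orbit in $\BP \fs$. It has dimension $2m+3$, Picard number $1$ and anticanonical bundle $\sO(m+2)$.
\begin{itemize}
\item[(1)] The subspace $V \subset \fs_1 \oplus \fs_2 = T_oY$ extends to an invariant contact distribution $D \subset TY$, whose Levi form at $o$ is proportional to $\sigma$. The vector field $\vec{a}$ induced by $a \in \fs$ lies in $D$ exactly at the points of $Y$ orthogonal to $a$ for the Killing form.
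\item[(2)] The tangent directions of the lines on $Y$ form an invariant fiber subbundle $\sZ \subset \BP D$ with $\sZ_o = Z$.
\end{itemize}
\end{proposition}

By the Cartan--Fubini type theorem of Hwang and Mok \cite{HM01}, a biholomorphism between connected open subsets of $Y$ that preserves $\sZ$ extends to an automorphism of $Y$. The Lie algebra of $\Aut(Y)$ is $\fs$ by \cite{De}. We use these results in the following infinitesimal form.

\begin{theorem}\label{t.CF}
A vector field on a connected open subset of $Y$ whose local flow preserves $\sZ$ is the restriction of $\vec{b}$ for a unique $b \in \fs$.
\end{theorem}

By Schur's lemma, the $\fl$-invariant bilinear forms on $V$ are the multiples of $\sigma$. As $\Aut(\wZ)$ normalizes $\fl$, it preserves $\sigma$ up to scalars. So the following definition makes sense.

\begin{definition}\label{d.adapted}
An {\em adapted form} of a $Z$-isotrivial cone structure is a nowhere vanishing local 2-form $\omega$ that is proportional to $\sigma$ in every frame of the G-structure. It is unique up to multiplication by a nowhere vanishing function. We say that $\omega$ {\em divides} $\rd\omega$ if $\rd \omega = \eta \wedge \omega$ for a 1-form $\eta$. This condition does not depend on the choice of $\omega$.
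\end{definition}

For a trilinear form $\tau$, put $\fS\tau(x,y,z) = \tau(x,y,z) + \tau(y,z,x) + \tau(z,x,y)$.

\begin{lemma}\label{l.domega}
Let $\omega$ be an adapted form and let $\nabla$ be a compatible connection with torsion $T$. Put $\tau(x,y,z) = \omega(T(x,y),z)$. Then there is a 1-form $\eta$ with
$$\nabla \omega = \eta \otimes \omega \quad \mbox{and} \quad \rd \omega = \eta \wedge \omega + \fS \tau.$$
In particular, $\omega$ divides $\rd \omega$ if the cone structure is 1-flat.
\end{lemma}

\begin{proof}
Parallel transport preserves the line spanned by $\omega$, which gives $\eta$. The second equation is the identity $\rd \omega = \fS(\nabla \omega) + \fS \tau$, valid for any 2-form and any connection.
\end{proof}

\section{Lines on a linear section of the Grassmannian}\label{s.six}
In this section we prove Theorem \ref{t.six} by a direct computation.

\begin{setup}\label{setup.six}
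Let $W = W_1 \oplus W_2 \oplus W_3$ with $W_i = \C^2$, and let $\epsilon_i \in \wedge^2 W^{\vee}$ be the pullback of the determinant form on $W_i$. Define
$$ X = \{ [U] \in {\rm Gr}(2,W) \mid \epsilon_1|_U = \epsilon_2|_U = \epsilon_3|_U \}.$$
The graphs $U = \{(g_1u, g_2u, u) \mid u \in \C^2\}$, where $g_1, g_2$ are $2 \times 2$ matrices, form an affine chart of the Grassmannian. Its intersection with $X$ is
$$ X^o = \{ \det g_1 = \det g_2 = 1\} = {\rm SL}_2 \times {\rm SL}_2.$$
We trivialize $TX^o$ by left translations, with fiber $\fsl_2 \oplus \fsl_2 = \C^2 \otimes \fsl_2$.
\end{setup}

\begin{lemma}\label{l.six}
The variety $X$ is a connected smooth sixfold. The lines on $X$ meeting $X^o$ belong to one family of minimal rational curves. The directions of those through any point of $X^o$ form the Segre product $\BP^1 \times \Q^1 \subset \BP(\C^2 \otimes \fsl_2)$, where $\Q^1 \subset \BP \fsl_2$ is the conic of nilpotent matrices.
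\end{lemma}

\begin{proof}
The hyperplane section of ${\rm Gr}(2,W)$ given by a 2-form $\epsilon$ is singular at $[U]$ exactly when $U \subset {\rm Ker}(\epsilon)$. Our $X$ is the base locus of the pencil of forms $\sum c_i \epsilon_i$ with $\sum c_i = 0$. The kernel of a nonzero member is zero or one of the $W_i$, and $[W_i] \notin X$. So $X$ is smooth of dimension 6. By the Lefschetz theorem it is connected with Picard number 1, and by adjunction it is Fano.

The lines of the Grassmannian through $(g_1,g_2) \in X^o$ are the closures of the affine lines
$$ t \mapsto (g_1(1+tA),\ g_2(1+tB)),$$
where the linear map $(A,B): \C^2 \to \C^2 \oplus \C^2$ has rank 1. As $\det A = \det B = 0$, such a line lies on $X$ if and only if ${\rm tr} A = {\rm tr} B = 0$. The traceless matrices killing a given nonzero vector are the multiples of a single nilpotent matrix. So the directions of lines on $X$ are exactly the nonzero pairs $(A,B) = (c_1N, c_2N)$ with $N$ nilpotent and $c_1, c_2 \in \C$.

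Thus the lines with a marked point in $X^o$ form the irreducible variety $X^o \times (\BP^1 \times \Q^1)$. They belong to a single component $\sK$, and $\mu^{-1}(x)$ is nonempty and projective for $x \in X^o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.six}]
Choose a basis $E_1, E_2, E_3$ of $\fsl_2 \cong \mathfrak{so}_3$ with $[E_j,E_k] = -E_i$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. It is orthonormal for a multiple of the Killing form. Let $\alpha_i$ and $\beta_i$ be the dual left-invariant 1-forms on the two factors of $X^o$, so that $\rd \alpha_i = \alpha_j \wedge \alpha_k$ and $\rd \beta_i = \beta_j \wedge \beta_k$. The form
$$\omega = \alpha_1 \wedge \beta_1 + \alpha_2 \wedge \beta_2 + \alpha_3 \wedge \beta_3$$
is the tensor product of the determinant on $\C^2$ with a multiple of the Killing form. It is invariant under $\fl = \fsl_2 \oplus \mathfrak{so}_3$, so it is an adapted form. We have
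$$\rd \omega = \sum_{(i,j,k) \ {\rm cyclic}} ( \alpha_j \wedge \alpha_k \wedge \beta_i - \alpha_i \wedge \beta_j \wedge \beta_k).$$
Every monomial in a form $\eta \wedge \omega$ contains both $\alpha_i$ and $\beta_i$ for some $i$, and no monomial in $\rd \omega$ does. By Lemma \ref{l.domega}, the VMRT structure is not 1-flat on any nonempty open subset of $X^o$.
\end{proof}

\section{Cone structures associated with vector fields on adjoint varieties}\label{s.reduction}
Here we describe the construction of \cite{CS} in terms of cone structures and compute the symmetries of the result.

\begin{definition}\label{d.reduction}
For $0 \neq a \in \fs$, let $Y_a \subset Y$ be the nonempty Zariski open set where $\vec{a}$ is transversal to $D$. A point of $Y_a$ has a neighborhood $O \times \Delta \subset Y_a$, with $O \subset \C^n$ a ball and $\Delta$ a disc with coordinate $t$, in which $\vec{a} = \partial/\partial t$. Let $q$ be the projection to $O$. Then $\rd q: D_y \to T_{q(y)}O$ is an isomorphism. Since the flow of $\vec{a}$ preserves $\sZ$, the formula
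$$\sC^a_{q(y)} := \rd q(\sZ_y)$$
defines a $Z$-isotrivial cone structure $\sC^a$ on $O$. We call it a {\em reduction} of $Y$ by $a$.
\end{definition}

\begin{proposition}\label{p.reduction}
In Definition \ref{d.reduction}, put $\fn(a) = \{ b \in \fs \mid [b,a] \in \C a\}$.
\begin{itemize}
\item[(1)] The structure $\sC^a$ has a closed adapted form.
\item[(2)] The vector fields on $O$ preserving $\sC^a$ form a Lie algebra isomorphic to $\fn(a)/\C a$.
\item[(3)] The structure $\sC^a$ is locally flat if and only if $[a] \in Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta$ be the 1-form with kernel $D$ and $\theta(\vec{a}) = 1$. It is invariant under the flow of $\vec{a}$, so $\theta = \rd t + \alpha$ for a 1-form $\alpha$ on $O$. As $\rd\theta|_D$ is proportional to the Levi form, $\omega := \rd \alpha$ is adapted. This proves (1).

For $b \in \fn(a)$, the field $\vec{b}$ projects to a vector field on $O$ preserving $\sC^a$. Suppose that the projection is zero, so that $\vec{b} = u\, \partial/\partial t$ for a function $u$. Then the Lie derivative $\sL_{\vec{b}} \theta = \rd u$ vanishes on $D$. Since $D$ is contact, $u$ is constant and $b \in \C a$.

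Conversely, let $\xi$ be a vector field on $O$ preserving $\sC^a$. Then $\sL_{\xi} \omega = c\, \omega$ for a function $c$. Applying $\rd$ gives $\rd c \wedge \omega = 0$, so $c$ is constant because $n \geq 4$. Hence $\sL_{\xi} \alpha - c\, \alpha = \rd u$ for a function $u$ on $O$. The field
$$\widetilde{\xi} = \xi + (ct - u) \frac{\partial}{\partial t}$$
satisfies $\sL_{\widetilde{\xi}} \theta = c\, \theta$ and $[\vec{a}, \widetilde{\xi}] = c\, \vec{a}$. It preserves $D$ and projects to $\xi$, so it preserves $\sZ$. By Theorem \ref{t.CF}, it equals $\vec{b}$ for some $b \in \fn(a)$. This proves (2).

If $\sC^a$ is locally flat, then on a small ball it is preserved by the affine vector fields $\fg \ltimes V$. By (2), applied to that ball,
$$\dim \fn(a) \geq \dim \fs_0 + \dim \fs_1 + 1 = \dim \fs - \dim Y.$$
So the orbit $S \cdot [a] \subset \BP \fs$ has dimension at most $\dim Y$. Its closure contains the unique closed orbit $Y$, and hence it equals $Y$. Conversely, if $[a] \in Y$, we may assume $a \in \fs_2$. Then $Y_a$ is the open Bruhat cell, on which the Heisenberg group $\exp(\fs_1 \oplus \fs_2)$ acts simply transitively, preserving $\sZ$. Its quotient by the center $\exp(\C a)$ is the vector group $V$, and $\sC^a$ is invariant under translations. This proves (3).
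\end{proof}

The following is the holomorphic case of Theorem B of \cite{CS}, stated for the underlying G-structures, which its proof identifies (see also \cite{CSa}). It is needed only for Theorem \ref{t.true} (2).

\begin{theorem}\label{t.CS}
A $Z$-isotrivial cone structure that has a torsion-free compatible connection with a parallel adapted form is locally isomorphic to a reduction $\sC^a$ for some nonzero $a \in \fs$.
\end{theorem}

\section{Torsion of VMRT structures of subadjoint type}\label{s.torsion}
This section proves Theorem \ref{t.true}. We begin with two lemmata in linear algebra.

\begin{notation}\label{n.partial}
For $\Gamma \in \Hom(V, \fg)$, written $x \mapsto \Gamma_x$, define
$$\partial \Gamma (x,y,z) = \sigma(\Gamma_x y - \Gamma_y x, z).$$
Let $\sI \subset \wedge^2 V^{\vee} \otimes V^{\vee}$ be the image of $\partial$. Adding $\Gamma$ to a compatible connection adds $\partial \Gamma$ to the form $\sigma(T(\cdot,\cdot),\cdot)$, where the torsion $T$ is read in a frame of the G-structure. So the structure is 1-flat if and only if this form lies in $\sI$ at every point.

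For $\ell \in V^{\vee}$, put $(\sigma \otimes \ell)(x,y,z) = \sigma(x,y) \ell(z)$, so that $\fS(\sigma \otimes \ell) = \ell \wedge \sigma$. In computations, $v$ stands for a local parametrization of $\wZ \setminus \{0\}$, and $v_i, v_{ij}$ for its partial derivatives. The $v_i$ span $\wT_v$, which contains $v$. By Proposition \ref{p.Z} (2), the $v_i$ and $v_{ij}$ together span $v^{\perp}$.
\end{notation}

\begin{lemma}\label{l.skew}
Let $\tau \in \wedge^2 V^{\vee} \otimes V^{\vee}$ satisfy $\tau(v, \wT_v, \wT_v) = 0$ for all nonzero $v \in \wZ$. Then the 3-form $\phi = \fS \tau$ satisfies $\phi(v, \wT_v, \wT_v) = 0$. If $\phi \in V^{\vee} \wedge \sigma$, then $\tau \in \sI$.
\end{lemma}

\begin{proof}
First we check that
\begin{equation}\label{e.trace}
\sigma \otimes \ell \in \sI \quad \mbox{and} \quad \ell \wedge \sigma \in \sI \quad \mbox{for all } \ell \in V^{\vee}.
\end{equation}
For $b \in \fs_{-1}$ and $\Gamma_x = {\rm ad}[b,x]$, the Jacobi identity gives $\Gamma_x y - \Gamma_y x = \sigma(x,y) [b,e]$. Since $[\fs_{-1}, e] = V$, this yields every $\sigma \otimes \ell$. For $\Gamma_x = \ell(x) {\rm Id}_V$ we get $\partial \Gamma = \ell \wedge \sigma - \sigma \otimes \ell$. This proves (\ref{e.trace}).

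Differentiating $\tau(v, v_i, v) = 0$ and using $\tau(v,v_i,v_j) = 0$, we obtain
$$\tau(v_j, v_i, v) + \tau(v, v_{ij}, v) = 0.$$
The first term is skew in $i,j$ and the second is symmetric, so both vanish. The vanishing of the first gives $\phi(v, \wT_v, \wT_v) = 0$. The vanishing of the second gives $\tau(v, v^{\perp}, v) = 0$, that is,
$$\tau(v, \cdot, v) = \ell(v)\, \sigma(v, \cdot)$$
for a holomorphic function $\ell$ on $\wZ \setminus \{0\}$. It is homogeneous of degree 1, so $\ell \in V^{\vee}$ by Proposition \ref{p.Z} (1).

Put $\tau' = \tau - \sigma \otimes \ell$, so that $\tau'(x,v,v) = 0$ for all $x \in V$ and $v \in \wZ$. Define endomorphisms $\Gamma_x$ of $V$ by
$$\sigma(\Gamma_x y, z) = \tau'(x,y,z) + \tau'(x,z,y).$$
This expression is symmetric in $y,z$ and vanishes for $y = z \in \wZ$. Differentiating along $\wZ$ gives $\sigma(\Gamma_x v, \wT_v) = 0$, whence $\Gamma_x v \in \wT_v$ because $\wT_v$ is Lagrangian. Thus $\Gamma_x \in \fg$. From the definition of $\Gamma$,
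$$\partial \Gamma = 3 \tau' - \fS \tau' = 3 \tau - \phi - 3\, \sigma \otimes \ell + \ell \wedge \sigma.$$
By (\ref{e.trace}), we get $\tau \in \sI$ whenever $\phi \in V^{\vee} \wedge \sigma$.
\end{proof}

\begin{lemma}\label{l.three}
Assume $n \neq 6$. If $\phi \in \wedge^3 V^{\vee}$ satisfies $\phi(v, \wT_v, \wT_v) = 0$ for all nonzero $v \in \wZ$, then $\phi \in V^{\vee} \wedge \sigma$.
\end{lemma}

\begin{proof}
For $n=4$, every 3-form lies in $V^{\vee} \wedge \sigma$. So let $m \geq 3$. Differentiating $\phi(v,v_i,v_j) = 0$ gives
$$\phi(v_k,v_i,v_j) + \phi(v, v_{ik}, v_j) - \phi(v, v_{jk}, v_i) = 0.$$
Skew-symmetrizing in $i,j,k$ shows that the first term is zero. So $\phi(v, v_{ij}, v_k)$ is symmetric in $i,j,k$. The same holds for $\sigma(v_{ij}, v_k)$, by differentiating $\sigma(v_i,v_k) = 0$. In other words,
$$\phi(v, \II(w_1,w_2), w_3) \quad \mbox{and} \quad \sigma(\II(w_1,w_2), w_3)$$
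are symmetric trilinear forms on $\wT_v$. They descend to $\wT_v/\C v$ because $\II(v,\cdot) = 0$, and the second is nonzero by Proposition \ref{p.Z} (2).

Since $\II(w,w) = 0$ for $[w] \in \sB_v$, both cubics are singular along $\sB_v$. Hence they vanish on its secant lines, and they are proportional by Proposition \ref{p.Z} (3). This means that
$$\phi(v,u,w) = \ell(v)\, \sigma(u,w) \quad \mbox{for all } u \in v^{\perp},\ w \in \wT_v.$$
Again $\ell$ is holomorphic and homogeneous of degree 1, so $\ell \in V^{\vee}$. Put $\phi' = \phi - \ell \wedge \sigma$. Then $\phi'(v, \wT_v, v^{\perp}) = 0$, so $\phi'(v,w,\cdot)$ is a multiple of $\sigma(v,\cdot)$ for each $w \in \wT_v$.

If $v$ and $w$ span a line on $Z$, we can exchange their roles. Then $\phi'(v,w,\cdot)$ is also a multiple of $\sigma(w,\cdot)$, and so it is zero. Such $w$ span $\wT_v$, whence $\phi'(v,v_i,\cdot) = 0$. Differentiating once more and symmetrizing in $i,j$, we get $\phi'(v,v_{ij},\cdot) = 0$. Thus the kernel of the 2-form $\phi'(v,\cdot,\cdot)$ contains a hyperplane, which forces this 2-form to vanish. As $\wZ$ spans $V$, we conclude that $\phi' = 0$.
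\end{proof}

The only property of minimal rational curves that we need is the following. It is Proposition 8 of \cite{HM04}, combined with the fact that the tangent map is the normalization of the VMRT (Theorem 3.4 of \cite{Ke} and Theorem 1 of \cite{HM04}).

\begin{theorem}\label{t.HM}
Let $\pi: \sC \to X^o$ be an isotrivial VMRT structure. Define $\sT \subset T\sC$ by $\sT_{[v]} = (\rd \pi)^{-1}(T_v \widehat{\sC}_x)$ for $[v] \in \sC_x$. After $X^o$ is replaced by a dense Zariski open subset, the tangent lifts of the minimal rational curves are the leaves of a line subbundle $\sF \subset \sT$. It satisfies $\rd \pi(\sF_{[v]}) = \C v$ and, for local sections, $[\sF, \sT] \subset \sT$.
\end{theorem}

The next proposition is a special case of results in \cite{HL24}. We include a proof.

\begin{proposition}\label{p.connection}
In Theorem \ref{t.HM}, assume that the fiber $Z$ is subadjoint. Then locally there is a compatible connection whose torsion satisfies $T(v, \wT_v) \subset \wT_v$ for all nonzero $v \in \wZ$, in every frame of the G-structure.
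\end{proposition}

\begin{proof}
The map $\Hom(V,\fg) \to H^0(Z, TZ \otimes \sO(1))$ sending $\Gamma$ to $v \mapsto \Gamma_v v \bmod v$ is surjective. Indeed, $TZ \otimes \sO(1)$ is a direct sum of irreducible homogeneous bundles, one for each simple ideal $\fl^i$ of $\fl$. By the Borel--Weil theorem, the sections of the $i$-th summand form an irreducible $\fl$-module, and $\Hom(V, \fl^i)$ maps to it nontrivially.

A local section of the G-structure gives $TO = O \times V$ and $\sC|_O = O \times Z$. At $(x,[v])$, the line $\sF$ is spanned by a vector $(v, s_x(v))$, where $s_x \in H^0(Z, TZ \otimes \sO(1))$ depends holomorphically on $x$. Lift $-s$ to a holomorphic map $\Gamma: O \to \Hom(V,\fg)$. Then $\nabla = \rd + \Gamma$ is compatible, and its geodesics in the directions of $\sC$ lift to the leaves of $\sF$.

Let $\sP \to O$ be the G-structure and let $\vartheta$ be its $V$-valued soldering form. For $w \in V$, let $B_w$ be the horizontal vector field with $\vartheta(B_w) = w$, so that $\vartheta([B_v,B_w]) = -T(v,w)$. Fix a nonzero $v \in \wZ$. The map $p: \sP \to \sC|_O$ sending a frame $\varepsilon$ to $[\varepsilon(v)]$ is a submersion, because $Z$ is homogeneous. The field $B_v$ is a section of $(\rd p)^{-1}\sF$, and $(\rd p)^{-1} \sT = \vartheta^{-1}(\wT_v)$. The relation $[\sF,\sT] \subset \sT$ passes to these inverse images. It gives $\vartheta([B_v,B_w]) \in \wT_v$ for $w \in \wT_v$.
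\end{proof}

\begin{proof}[Proof of Theorem \ref{t.true}]
Each of the two conditions in (1) is the vanishing of a holomorphic section of a vector bundle. So we may work on the dense open set of Theorem \ref{t.HM}. Take the connection of Proposition \ref{p.connection} and put $\tau = \omega(T(\cdot,\cdot),\cdot)$. Since $\wT_v$ is Lagrangian, Lemma \ref{l.skew} applies to $\tau$ at every point. By Lemma \ref{l.domega}, $\omega$ divides $\rd\omega$ if and only if $\fS \tau \in V^{\vee} \wedge \sigma$ at every point. By Lemma \ref{l.three}, this is automatic when $n \neq 6$. When it holds, Lemma \ref{l.skew} gives $\tau \in \sI$, so $\sC$ is 1-flat. The converse is in Lemma \ref{l.domega}. This proves (1).

For (2), take a torsion-free compatible connection. By Lemma \ref{l.domega}, we have $\nabla \omega = \eta \otimes \omega$ and $\rd \omega = \eta \wedge \omega$. Thus $\rd \eta \wedge \omega = 0$, which implies $\rd \eta = 0$ because $n \geq 6$. Locally $\eta = \rd u$, and $\exp(-u)\, \omega$ is a parallel adapted form. Now apply Theorem \ref{t.CS} and Proposition \ref{p.reduction} (3).
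\end{proof}

\section{Minimal rational curves on quotients of adjoint varieties}\label{s.quotient}
We now realize a non-flat reduction as a VMRT structure.

\begin{notation}\label{n.roots}
Fix a maximal torus $H \subset S$ with Lie algebra $\ft$, its root system $\Phi$ and a set of simple roots. Write $\hgt(\gamma)$ for the height of a root $\gamma$. As $S$ is of adjoint type, there is a homomorphism $\lambda: \C^{\times} \to H$ such that $\lambda(t)$ acts on each root space $\fs_{\gamma}$ by $t^{\hgt(\gamma)}$. Let $a \in \ft$ be its infinitesimal generator, a regular semisimple element.

A point of $Y \subset \BP\fs$ is {\em stable} if it has nonzero components of both positive and negative height. Let $U \subset Y$ be the Zariski open set of stable points with trivial stabilizer in $\C^{\times}$, and put $\Sigma = Y \setminus U$.
\end{notation}

The $H$-fixed points of $Y$ are the points $y_{\beta} = [\fs_{\beta}]$ for the long roots $\beta$. The weights of $H$ on $T_{y_{\beta}}Y$ have multiplicity one and form the set
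$$\Phi_{\beta} = \{ \gamma \in \Phi \mid \langle \gamma, \beta^{\vee} \rangle < 0\}.$$
From the contact gradation defined by $\beta$, we see that
\begin{equation}\label{e.pairs}
\Phi_{\beta} \mbox{ consists of } {-\beta} \mbox{ and } m+1 \mbox{ pairs } \{\gamma, \gamma'\} \mbox{ with } \gamma + \gamma' = -\beta.
\end{equation}

\begin{lemma}\label{l.count}
For a long root $\beta$ and an integer $k \geq 2$, at most $m+1$ elements of $\Phi_{\beta}$ have height divisible by $k$.
\end{lemma}

\begin{proof}
If $k$ does not divide $\hgt(\beta)$, then $-\beta$ is not counted and each pair in (\ref{e.pairs}) contributes at most one element. So assume that $k$ divides $\hgt(\beta)$.

The roots of height divisible by $k$ form a root system. Let $\Phi'$ be its irreducible component containing $\beta$. The roots to be counted are not orthogonal to $\beta$, so they form the set $\Phi'_{\beta} = \Phi' \cap \Phi_\beta$. Let $h, g$ be the Coxeter number and the dual Coxeter number of $\Phi$, and let $h', g'$ be those of $\Phi'$. Recall that $g' \leq h'$, with equality only if $\Phi'$ is simply laced.

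The pairings of the positive roots of $\Phi$ with the coroot of the highest root add up to $2g-2$. One of them is 2 and the others are 0 or 1. Since all long roots are conjugate, this gives $2m+3 = |\Phi_{\beta}| = 2g-3$. In the same way $|\Phi'_{\beta}| = 2g'-3$. So the lemma amounts to
\begin{equation}\label{e.cox}
2 g' \leq g+1.
\end{equation}
Take the positive roots of $\Phi'$ to be those that are positive in $\Phi$. The highest root of $\Phi'$ is a sum of $h'-1$ simple roots of $\Phi'$, each of height at least 2 in $\Phi$. Its height in $\Phi$ is at most $h-1$. Hence
$$2g' \leq 2h' \leq h+1.$$
In types $D$ and $E$ we have $h = g$, and (\ref{e.cox}) follows. In type $B$ the number $h = g+1$ is even, so $2g' \leq h$ and (\ref{e.cox}) follows again.

In type $F_4$ (resp.\ $G_2$), the pair $(h,g)$ is $(12,9)$ (resp.\ $(6,4)$). There (\ref{e.cox}) can fail only if $g' = h' = 6$ (resp.\ $g' = h' = 3$). As its rank is at most 4, the system $\Phi'$ would then be of type $D_4$ (resp.\ $A_2$). Being simply laced and containing $\beta$, it would consist of all 24 (resp.\ 6) long roots of $\Phi$. This is impossible, because a long simple root has height 1.
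\end{proof}

\begin{proposition}\label{p.Sigma}
In Notation \ref{n.roots}, we have $\dim \Sigma \leq m+1$.
\end{proposition}

\begin{proof}
The fixed locus in $Y$ of a closed subgroup of $\C^{\times}$ is smooth, and its tangent spaces are the spaces of invariant tangent vectors. Each of its components is projective and $H$-invariant, so it contains some $y_{\beta}$ by Borel's fixed point theorem. As no root has height zero, the $y_{\beta}$ are the only fixed points of $\C^{\times}$. By Lemma \ref{l.count}, the fixed locus of the subgroup of order $k \geq 2$ has dimension at most $m+1$. Only finitely many stabilizers occur. So the points with nontrivial stabilizer form a set of dimension at most $m+1$.

Suppose that $y \in Y$ has no component of negative height. Then $\lim_{t \to 0} \lambda(t) y = y_{\beta}$ for a positive root $\beta$. By \cite{BB}, the points with this limit form a cell whose dimension is the number of positive roots in $\Phi_{\beta}$. As $-\beta$ is negative, this number is at most $m+1$ by (\ref{e.pairs}). The points with no component of positive height are treated in the same way, letting $t \to \infty$.
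\end{proof}

\begin{setup}\label{setup.X}
By geometric invariant theory \cite{MFK}, the stable points have a quasi-projective geometric quotient by $\C^{\times}$. It restricts to a principal $\C^{\times}$-bundle $q: U \to U/\C^{\times}$ over a smooth quasi-projective variety of dimension $n$. By Hironaka's theorem, we can choose a projective manifold $X$ containing $U/\C^{\times}$ as a dense Zariski open subset.

The lines through a point of $Y$ sweep out a variety of dimension $m+1$. By Proposition \ref{p.Sigma}, the union of the lines meeting $\Sigma$ is a closed set of dimension at most $2m+2 < \dim Y$. Let $Y^o$ be the set of points of $Y_a$ outside this union. It is a nonempty $\C^{\times}$-invariant Zariski open set, and {\em every line meeting $Y^o$ is contained in $U$}. Put $X^o = q(Y^o)$. As in Definition \ref{d.reduction}, the varieties $\rd q(\sZ_y)$ for $y \in Y^o$ form a $Z$-isotrivial cone structure $\sC^a$ on $X^o$.
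\end{setup}

\begin{proposition}\label{p.vmrt}
In Setup \ref{setup.X}, the images of the lines meeting $Y^o$ belong to a family of minimal rational curves on $X$. Its VMRT at a general point $x$ is $\sC^a_x$.
\end{proposition}

\begin{proof}
Let $C$ be a line meeting $Y^o$ and put $f = q|_C: C \to X$. The linearized line bundle $\sO(1)|_U$ descends to $U/\C^{\times}$ and has degree 1 on $C$. So $f$ is birational onto its image. The field $\vec{a}$ vanishes nowhere on $U$ and gives an exact sequence
$$ 0 \to \sO_C \to TY|_C \to f^*TX \to 0.$$
Thus $f^*TX$ is globally generated of degree $m+2$. The space of rational curves on $X$ is therefore smooth of dimension $(m+2) + n - 3$ at $[f]$ (see II.1.7 and II.2.15 of \cite{Ko}).

The irreducible variety $\sZ|_{Y^o}$ parametrizes the lines with a marked point in $Y^o$. Taking images under $q$ defines a $\C^{\times}$-invariant morphism
$$\Psi: \sZ|_{Y^o} \to {\rm Univ}_{\sK}$$
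for a component $\sK$ with $\dim {\rm Univ}_{\sK} = m+n$. The tangent directions of these curves at their marked points fill out $\sC^a$, which also has dimension $m+n$. So the image of $\Psi$ contains a dense Zariski open subset of ${\rm Univ}_{\sK}$. Consequently, it meets the fiber $\mu^{-1}(x)$ over a general $x \in X^o$ in a dense subset.

Since $q^{-1}(x)$ is a single orbit, this dense subset equals $\Psi(\sZ_y)$ for any $y \in q^{-1}(x)$. It is closed because $\sZ_y$ is projective. Hence $\mu^{-1}(x) = \Psi(\sZ_y)$ is nonempty and projective, and its set of tangent directions is $\rd q(\sZ_y) = \sC^a_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} and Corollary \ref{c.main}]
By Proposition \ref{p.vmrt}, the restriction of $\sC^a$ to a dense Zariski open subset of $X$ is a $Z$-isotrivial VMRT structure. It is 1-flat by Proposition \ref{p.reduction} (1) and Theorem \ref{t.true} (1).

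Since $a$ is regular semisimple, the root space decomposition gives $\fn(a) = \ft$. By Proposition \ref{p.reduction} (2), the vector fields preserving $\sC^a$ on any small ball form a Lie algebra of dimension ${\rm rank}(\fs) - 1$. This is less than $n$ in every case of Notation \ref{n.s}, so these fields do not span any tangent space. On a locally flat or locally symmetric structure they would span it. Indeed, the local transvections of a locally symmetric connection are transitive, and they preserve every parallel cone structure.

Finally, $\fs = G_2$ and $\fs = \mathfrak{so}_{m+5}$ with $m \geq 2$ give all even dimensions $n \geq 4$.
\end{proof}

\end{document}
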